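\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\p}{\partial}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{im}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
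\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A coarea formula]{A Coarea Formula in the Donaldson--Uhlenbeck--Yau Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 53C07, Secondary: 32Q15, 32D15, 58E15}

\begin{abstract}
A coarea formula for the Donaldson functional leads to a short and complete proof that slope stability, properness, and the existence of a unique Hermite--Einstein metric are equivalent. The metric is found by direct minimization. The regularity of weakly holomorphic subbundles is proved along the way.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $E$ is a rank $r$ holomorphic vector bundle on a connected compact K\"ahler manifold $(X^n,\omega)$. We integrate against $\omega^n/n$, and scale $\omega$ so that this measure has mass one. To a Hermitian metric $h$ with curvature $\Theta(h)$ we attach the endomorphism
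\[
K_h:=\Lambda\Theta(h)-2\pi\mu_E\,\mathrm{Id}_E,
\]
where $\mu_E$ is the slope of $E$. The metric is \emph{Hermite--Einstein} when $K_h=0$.

Our purpose is to give a simple proof of the theorem of Donaldson and Uhlenbeck--Yau \cite{Don85,UY86,Don87}, in the formulation of Jonsson, McCleerey and Shivaprasad \cite{JMS22}.

\begin{theorem}\label{DUY}
These three properties of $E$ are equivalent:
\begin{enumerate}
\item slope stability;
\item properness of the Donaldson functional $\cM$;
\item existence of a Hermite--Einstein metric, unique up to a constant factor.
\end{enumerate}
\end{theorem}

To make (2) precise, fix a metric $h_0$ and consider the metrics $e^wh_0$ with $w$ self-adjoint and trace-free. Let $\cH$ be the space of smooth such $w$, and $\cH^{1,p}$ the space of those of class $W^{1,p}$. We show that (1) implies
\begin{equation}\label{strong}
\cM(w)\ge C^{-1}\norm{w}_{W^{1,p}}-C\qquad\text{for all }w\in\cH^{1,1},
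\end{equation}
whenever $1\le p\le\frac{2n}{2n-1}$ and $p<2$. This includes the range $1<p<\frac{2n}{2n-1}$ of \cite{JMS22}. To obtain (3) we use only the weaker estimate
\begin{equation}\label{weak}
\cM(w)\ge C^{-1}\norm{w}_{L^1}-C\qquad\text{for all }w\in\cH.
\end{equation}
So (2) may be read in either sense.

Our model for (1)$\Rightarrow$(2) is the classical way of deriving an $L^1$ Poincar\'e inequality from an isoperimetric inequality, by the coarea formula. The role of the sublevel set $\{w<t\}$ is played by the smoothed spectral projection
\[
P_t:=(1+e^{w-t})^{-1},\qquad t\in\R.
\]
Let $K$ be the trace-free part of $K_{h_0}$. For a self-adjoint endomorphism $P$ of class $W^{1,1}$ with $0<P<1$, put
\begin{gather*}
\cD(P):=\int_X\bigl(|P^{-1/2}\dbar P|^2-\tr(KP)\bigr),\\
\cW(P):=\int_X\tr(P-P^2),\qquad
\cV(P):=\min\Bigl\{\int_X\tr P,\ \int_X\tr(1-P)\Bigr\}.
\end{gather*}
One may think of $\cD$ as a perimeter and of $\cV$ as a volume, while $\cW$ measures how far $P$ is from being a projection. The coarea formula is a calculus identity, valid on every bundle.

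\begin{thmA}
Every $w\in\cH^{1,1}$ satisfies
\[
\int_\R\cD(P_t)\,dt=\cM(w),\qquad
\int_\R\cW(P_t)\,dt=r,\qquad
\int_\R\cV(P_t)\,dt\ge\norm{w}_{L^1}.
\]
\end{thmA}

Stability supplies the isoperimetric inequality.

\begin{thmB}
If $E$ is slope stable, there is $C>0$ such that, for all $P$ as above,
\[
\cD(P)\ge C^{-1}\cV(P)-C\,\cW(P).
\]
\end{thmB}

Integrating in $t$ gives $\cM(w)\ge C^{-1}\norm{w}_{L^1}-Cr$, however singular $w$ may be. Theorem~B concerns only endomorphisms between $0$ and $1$. If it fails, Rellich's theorem gives a limit which is itself the projection onto a subsheaf violating stability.

The metric is then found by minimizing under a pointwise constraint.

\begin{thmC}
Assume \eqref{weak}. For large $R$, the functional $\cM$ attains its minimum on
\[
\cB_R:=\{w\in\cH^{1,2}: |w|\le R\text{ a.e.}\}
\]
at a smooth $w$, and $e^wh_0$ is Hermite--Einstein. Every Hermite--Einstein metric is a constant multiple of this one.
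\end{thmC}

The constraint makes the existence of a minimizer immediate, and one variation shows that the constraint is not attained. Smoothness holds because, locally, both the metric and its inverse are subharmonic.

\medskip
\noindent{\bf Comparison with previous works:}
The implication (3)$\Rightarrow$(1) is due to Kobayashi and L\"ubke \cite{Kob87,Lub83}, and we keep the usual Chern--Weil argument. The simplifications concern the other two.

For (1)$\Rightarrow$(2), the closest arguments are Simpson's \cite[\S5]{Sim88}, for metrics with a curvature bound, and that of \cite{JMS22}, for all singular metrics. Both rescale a divergent sequence $w_k$, prove that the limit has constant eigenvalues, build a filtration from it, and select one step of the filtration. In \cite{JMS22} this also requires the lower semicontinuity of $\cM$ along unbounded sequences and a resolution of singularities. Theorem~A removes all of these steps. We have not found it in the literature, although it is a relative of the resolvent formula for the matrix logarithm. The idea of producing the subsheaf from a weak limit belongs to Uhlenbeck and Yau, whose estimates for powers of the metric contain a weighted energy like the one in $\cD$.

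Existence is usually proved by the heat flow \cite{Don85,Sim88}, to which \cite{JMS22} refers, or by the continuity method \cite{UY86}. Recent proofs solve a twisted equation \cite{WYY26} or iterate it \cite{CSZ26,FXYY26}; the iterations are controlled by Simpson's estimate and by the Uhlenbeck--Yau construction, respectively. Some of these methods reach beyond K\"ahler manifolds, which we do not attempt. In exchange, we solve no auxiliary nonlinear equation. Among variational approaches, Bradlow \cite{Bra91} minimizes under a curvature constraint, and Hashimoto and Keller \cite{HK19} give a conditional proof on projective manifolds. Constraining the values of the unknown is a device from harmonic maps \cite{HKW77}. The inequality for $\Delta|w|^2$ in \S\ref{sec:C} is familiar for smooth solutions \cite{UY86}, and the function $\tr(G+G^{-1}-2)$ in \S\ref{sec:smooth} is Donaldson's \cite{Don85}. See \cite{BS94} for related estimates on bounded metrics.

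Finally, \cite{Sim88} and \cite{JMS22} quote the hardest step of \cite{UY86,UY89}, namely that weakly holomorphic projections come from coherent subsheaves. Popovici \cite{Pop05} reproved it using currents on lines and Shiffman's theorem on separately meromorphic functions \cite{Shi86}. We include a short proof, in which the only extension theorem used is Levi's. Like the earlier proofs, it works by slicing. Its two estimates are adapted from Wente's lemma \cite{Wen69} and from the Bernstein--Siciak cross theorem \cite{Sic69}. For partial regularity on almost complex domains, see Caniato \cite{Can26}.

Apart from Levi's theorem, we take for granted only the variation formulas for $\cM$, the Chern--Weil formula, and textbook facts on Sobolev spaces and the scalar Laplacian.

\medskip
\noindent{\bf Organization:}
Section~\ref{sec:background} fixes notation. Section~\ref{sec:coarea} contains the proof of Theorem~A, and Section~\ref{sec:reg} the two local regularity results that we need. Theorems~B, C and~\ref{DUY} are proved in Section~\ref{sec:final}, which ends with a remark on the geodesic rays of \cite{JMS22}.

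\section{Background Material}\label{sec:background}

\subsection{Sobolev Endomorphisms}
Adjoints, Hilbert--Schmidt norms and the Chern connection $D=D'+\dbar$ are those of $h_0$. For an endomorphism-valued $(0,1)$-form, $|\eta|^2=\ii\Lambda\tr(\eta^*\wedge\eta)$. If $w$ is self-adjoint, then $D'w=(\dbar w)^*$, so $\dbar w$ controls all first derivatives. We write $\Delta=\ii\Lambda\p\dbar$. The letter $C$ denotes varying positive constants.

At a given point, let $\lambda_i$ be the eigenvalues of $w$, and $\eta_{ij}$ the entries of $\dbar w$ in an orthonormal eigenbasis. If $w\in W^{1,1}$ and $\chi$ is smooth with bounded derivative, then $\chi(w)\in W^{1,1}$, and the chain rule reads
\begin{equation}\label{chain}
\bigl(\dbar\chi(w)\bigr)_{ij}=\frac{\chi(\lambda_i)-\chi(\lambda_j)}{\lambda_i-\lambda_j}\,\eta_{ij}.
\end{equation}
Here and below, quotients are extended by continuity. We will also use an immediate consequence of dominated convergence:
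\begin{equation}\label{product}
|a_k|\le C,\quad a_k\to a\text{ a.e.},\quad b_k\rightharpoonup b\text{ in }L^2
\quad\Longrightarrow\quad a_kb_k\rightharpoonup ab\text{ in }L^2.
\end{equation}

\subsection{The Donaldson Functional}
In a holomorphic frame, $\Theta(h)=\ii\,\dbar(h^{-1}\p h)$. For $h=e^wh_0:=h_0(e^w\cdot,\cdot)$ this gives
\begin{equation}\label{curv}
K_h=K_{h_0}+\ii\Lambda\dbar A,\qquad A:=e^{-w}D'e^w=\Phi(\ad w)D'w,
\end{equation}
where $\Phi(x)=(1-e^{-x})/x>0$. The functional $\cM$ vanishes at $h_0$ and satisfies
\begin{equation}\label{var}
\frac{d}{ds}\cM(h_s)=\int_X\tr(h_s^{-1}\dot h_s\,K_{h_s}),\qquad
\frac{d^2}{ds^2}\cM(e^{su}h)=\int_X|\dbar u|^2_{e^{su}h},
\end{equation}
for smooth paths $h_s$ and smooth $h$-self-adjoint $u$; see \cite{Don85} or \cite[\S6.3]{Kob87}. Taylor's formula then gives Donaldson's expression for $\cM(w):=\cM(e^wh_0)$, $w\in\cH$:
\begin{equation}\label{M}
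\cM(w)=\int_X\bigl(f_w+\tr(Kw)\bigr),\qquad
f_w:=\sum_{i,j}\Psi(\lambda_i-\lambda_j)|\eta_{ij}|^2=|\Psi(\ad w)^{1/2}\dbar w|^2,
\end{equation}
where $\Psi(x)=\int_0^1(1-s)e^{sx}ds=(e^x-1-x)/x^2$. As in \cite{JMS22}, this formula defines $\cM$ on $\cH^{1,1}$, with values in $(-\infty,+\infty]$.

Replacing $h_0$ by $e^\phi h_0$ subtracts $\Delta\phi$ from $K_{h_0}$ and changes nothing in \eqref{M}. Since $\int_X\tr K_{h_0}=0$, we may assume from now on that $K_{h_0}$ is trace-free, that is, $K_{h_0}=K$.

\subsection{Subsheaves and Projections}
The slope of a torsion-free sheaf is $\mu_\cE=\int_Xc_1(\cE)\wedge\omega^{n-1}/\rk\cE$. \emph{Slope stability} means that $\mu_\cE<\mu_E$ for each saturated coherent $\cE\subset E$ with $0<\rk\cE<r$.

An endomorphism $\Pi$ of class $W^{1,2}$ is a \emph{weakly holomorphic projection} if
\[
\Pi=\Pi^*=\Pi^2\qquad\text{and}\qquad(1-\Pi)\dbar\Pi=0.
\]
Differentiating $\Pi^2=\Pi$ shows that $(\dbar\Pi)\Pi=0$ as well. The rank $\tr\Pi$ is an integer-valued Sobolev function, hence constant.

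A saturated subsheaf $\cE$ is a subbundle off an analytic set of codimension at least two. The orthogonal projection $\Pi$ onto it is weakly holomorphic, and the Chern--Weil formula (see \cite[Lemma~3.2]{Sim88}, \cite[\S5.8]{Kob87} and the introduction of \cite{Pop05}) states that
\begin{equation}\label{CW}
\int_X\bigl(|\dbar\Pi|^2-\tr(K\Pi)\bigr)=2\pi\rk(\cE)(\mu_E-\mu_\cE).
\end{equation}

\section{The Coarea Formula}\label{sec:coarea}

\subsection{Proof of Theorem~A}
Fix a point of $X$, and put $s=e^t$ and $a_i=e^{\lambda_i}$. The eigenvalues of $P_t$ are $p_i=s/(s+a_i)$. By partial fractions,
\[
\int_\R\frac{(p_i-p_j)^2}{p_i}\,dt
=\int_0^\infty\frac{(a_i-a_j)^2\,ds}{(s+a_i)(s+a_j)^2}
=\frac{a_i}{a_j}-1-\log\frac{a_i}{a_j}
=(\lambda_i-\lambda_j)^2\,\Psi(\lambda_i-\lambda_j).
\]
Since $dp_i=p_i(1-p_i)\,dt$, the integral needed when $\lambda_i=\lambda_j$ is $\int_\R p_i(1-p_i)^2dt=\frac12=\Psi(0)$. So \eqref{chain} gives
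\begin{equation}\label{pointwise}
\int_\R|P_t^{-1/2}\dbar P_t|^2\,dt=f_w.
\end{equation}
Next, for every $c\in\R$,
\begin{equation}\label{tails}
\int_{-\infty}^cp_i\,dt=\log(1+e^{c-\lambda_i}),\qquad
\int_c^\infty(1-p_i)\,dt=\log(1+e^{\lambda_i-c}).
\end{equation}
With $c=0$ this yields $w=\int_\R(\mathbf 1_{t>0}-P_t)\,dt$, and shows that the integrand is in $L^1(X\times\R)$. As $\tr K=0$, we get $\tr(Kw)=-\int_\R\tr(KP_t)\,dt$. Adding \eqref{pointwise} and integrating over $X$ proves the first formula. The second follows from $\int_\R p_i(1-p_i)\,dt=1$.

For the third, note that $\int_X\tr P_t$ increases continuously from $0$ to $r$. Let $c$ be the value of $t$ at which it equals $r/2$. By \eqref{tails},
\[
\int_\R\cV(P_t)\,dt\ge\int_X\sum_i|\lambda_i-c|\ge\int_X|w-c|\ge\int_X|w|,
\]
the last step because $w$ is trace-free. \qed

\subsection{From $L^1$ to $W^{1,p}$}
The following use of H\"older's inequality goes back to \cite{Don87}; compare \cite[Proposition~4.1]{JMS22}.

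\begin{lemma}\label{upgrade}
Let $1\le p\le\frac{2n}{2n-1}$ and $p<2$. Then $\norm{w}_{W^{1,p}}\le C\bigl(\cM(w)+C\norm{w}_{L^1}+1\bigr)$ for all $w\in\cH^{1,1}$.
\end{lemma}

\begin{proof}
Put $u=(1+|w|)^{1/2}$ and $v=u+|\dbar w|/u$. Since $\Psi(x)\ge C^{-1}(1+|x|)^{-1}$, we have $v^2\le C(f_w+|w|+1)$. Moreover $|w|+|\dbar w|\le uv$ and $u+|du|\le Cv$. With $\frac1q=\frac1p-\frac12$, our assumptions on $p$ give $W^{1,2}\subset L^q$. Hence
\[
\norm{w}_{W^{1,p}}\le C\norm{u}_{L^q}\norm{v}_{L^2}\le C\norm{v}_{L^2}^2\le C\int_X(f_w+|w|+1),
\]
and \eqref{M} finishes the proof.
\end{proof}

\section{Two Regularity Results}\label{sec:reg}

\subsection{Weakly Holomorphic Projections}

\begin{theorem}[Uhlenbeck--Yau]\label{UY}
A weakly holomorphic projection $\Pi$ agrees almost everywhere with the projection onto a saturated coherent subsheaf.
\end{theorem}

The subsheaf will be $\cE:=\{s\in\mathcal O(E):\Pi s=s\text{ a.e.}\}$, which is clearly saturated. We must show that it is coherent, with generic fiber $\im\Pi$. This is a local question, so we take $E$ to be trivial over a polydisc.

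As in \cite{Pop05}, we may also take the metric to be the standard one. Indeed, the standard orthogonal projection $\Pi'$ onto $\im\Pi$ is a smooth function of $(x,\Pi)$, so it lies in $W^{1,2}$. Differentiating $\Pi'=\Pi\Pi'$ and using $(\dbar\Pi)\Pi'=0$ gives $\dbar\Pi'=\Pi\dbar\Pi'$, whence $(1-\Pi')\dbar\Pi'=0$.

Call $\Pi$ \emph{regular} on an open set if it agrees there, almost everywhere, with the projection onto a holomorphic subbundle. We begin with an observation.
\begin{enumerate}
\item[$(*)$] If $|\Pi-\Pi_0|\le\frac12$ a.e.\ for a constant orthogonal projection $\Pi_0$, then $\im\Pi$ is the graph of a holomorphic matrix $F\colon\im\Pi_0\to\ker\Pi_0$ of operator norm at most $1$. In particular, $\Pi$ is regular.
\end{enumerate}
The existence and the bound are linear algebra, and $F$ is a smooth function of $\Pi$. For constant $a\in\im\Pi_0$, differentiating $\Pi(a+Fa)=a+Fa$ shows that $(\dbar F)a$ takes values in $\im\Pi\cap\ker\Pi_0=0$. This proves $(*)$.

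Write $\DD_\rho\subset\C$ for the disc of radius $\rho$ about $0$, and $\DD=\DD_1$. Oscillations are taken up to null sets.

\begin{lemma}\label{eps}
There are $\e_n,\tau_n\in(0,1)$, depending only on $n$ and $r$, such that a weakly holomorphic projection with $\e:=\int_{\DD^n}|d\Pi|^2\le\e_n$ has oscillation at most $\frac14$ on $\DD_{\tau_n}^n$.
\end{lemma}

\begin{proof}
\emph{Step 1: the case $n=1$.} The adjoint of $(\dbar\Pi)\Pi=0$ is $\Pi\,\p\Pi=0$. Hence $\dbar\Pi=\Pi\,d\Pi$. In polar coordinates $(\rho,\theta)$ about a point $a\in\DD_{1/2}$, evaluating on $\p_\theta$ gives
\[
\Pi_\theta-\ii\,\rho\,\Pi_\rho=2\,\Pi\,\Pi_\theta.
\]
Let $m(\rho)$ be the mean of $\Pi$ on the circle of radius $\rho$. Since $\Pi_\theta$ has mean zero, Wirtinger's inequality gives, for almost every $\rho$,
\[
|m'(\rho)|=\frac1{\pi\rho}\Bigl|\int_0^{2\pi}(\Pi-m)\Pi_\theta\,d\theta\Bigr|
\le\frac1{\pi\rho}\int_0^{2\pi}|\Pi_\theta|^2d\theta.
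\]
Thus $m$ has total variation at most $C\e$ on $(0,\frac12)$. If $a$ is a Lebesgue point, $\Pi(a)$ is therefore within $C\e$ of the mean of $\Pi$ on $a+\DD_{1/2}$. By Poincar\'e's inequality, that mean is within $C\sqrt\e$ of the mean on $\DD$. This settles $n=1$. Rescaling small discs and using $(*)$, we also see that in dimension one $\Pi$ is always regular.

\smallskip
\emph{Step 2: good slices.} Let $n\ge2$, argue by induction, and use coordinates $(z,\zeta)\in\DD^{n-1}\times\DD$. Almost all slices $\Pi(z,\cdot)$ and $\Pi(\cdot,\zeta)$ are weakly holomorphic. By Chebyshev's inequality, the lemma applies to all of them outside sets of parameters of measure $C\e$. Restrict to the polydisc of radius $\min(\tau_1,\tau_{n-1})$ and dilate it to $\DD^n$. We obtain $S\subset\DD^{n-1}$ and $T\subset\DD$, with complements of measure at most $C\e$, such that $\Pi(z,\cdot)$ and $\Pi(\cdot,\zeta)$ have oscillation at most $\frac14$ for $z\in S$ and $\zeta\in T$.

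Any point of the cross $(S\times\DD)\cup(\DD^{n-1}\times T)$ is joined to any point of $S\times T$ by two such slices. By Fubini's theorem, the value $\Pi_0$ at a generic point of $S\times T$ satisfies $|\Pi-\Pi_0|\le\frac12$ almost everywhere on the cross. There, by $(*)$, $\im\Pi$ is the graph of a measurable matrix $F$ whose entries are bounded by $1$ and holomorphic on almost all of these slices.

Put $\rho=e^{-6}$ and $T'=T\cap\DD_\rho$. Choose $\e_n$ so small that $T'$ fills at least half of $\DD_\rho$, and $S$ fills at least half of each polydisc of radius $\frac12$ in $\DD^{n-1}$.

\smallskip
\emph{Step 3: extension from the cross.} Let $q_k(\zeta)$, $\deg q_k=k$, be the orthonormal polynomials for normalized area measure $\nu$ on $T'$. For any $a\in\C$, the function $\log\frac{\rho+|a|}{|\zeta-a|}$ is nonnegative on $\DD_\rho$, with mean at most $1$. (After scaling to $\rho=1$, the mean of $\log|\zeta-a|$ is $\log|a|$ if $|a|\ge1$, and $(|a|^2-1)/2$ otherwise.) So its $\nu$-mean is at most $2$. Summing over the roots $a$ of $q_k$ and using Jensen's inequality, we find
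\[
\sup_{\DD_\rho}\log|q_k|\le2k+\int\log|q_k|\,d\nu\le2k.
\]
Let $g$ be an entry of $F$. The coefficients $c_k(z)=\int g(z,\cdot)\,\overline{q_k}\,d\nu$ are holomorphic on $\DD^{n-1}$ and bounded by $1$. For almost every $z\in S$, the Taylor polynomial of $g(z,\cdot)$ of degree less than $k$ approximates it within $2\rho^k$ on $\DD_\rho$, and is orthogonal to $q_k$. Hence $|c_k|\le2\rho^k$ almost everywhere on $S$. The sub-mean value inequality for the negative function $\log|c_k/2|$ now gives $|c_k|\le2\rho^{k/2}=2e^{-3k}$ on $\DD^{n-1}_{1/2}$. Therefore
\[
\tilde g(z,\zeta):=\sum_{k\ge0}c_k(z)q_k(\zeta)
\]
is holomorphic and bounded by $4$ on $\Omega:=\DD_{1/2}^{n-1}\times\DD_\rho$. Let $\tilde F$ be the matrix with entries $\tilde g$.

We have $\tilde g=g$ almost everywhere on $\Omega\cap(S\times T')$, because $g(z,\cdot)$ is a limit of polynomials in $L^2(\nu)$ for almost every $z\in S$. The identity theorem in $z$ extends this to $\DD_{1/2}^{n-1}\times T'$. By Step~1, $\im\Pi(z,\cdot)$ is a holomorphic subbundle for almost every $z$, whether or not $z\in S$. It agrees with the graph of $\tilde F(z,\cdot)$ almost everywhere on $T'$, hence on $\DD_\rho$. So $\im\Pi$ is the graph of $\tilde F$ almost everywhere on $\Omega$, and Cauchy's estimates provide $\tau_n$.
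\end{proof}

We recall Levi's extension theorem \cite[Chapter~1]{Siu74}. If $U\subset\C^{n-1}$ is a polydisc and $V\subset U$ is open and nonempty, then every meromorphic function on the Hartogs figure
\begin{equation}\label{Hartogs}
\bigl(U\times\{\rho/2<|\zeta|<\rho\}\bigr)\cup\bigl(V\times\DD_\rho\bigr)
\end{equation}
extends meromorphically to $U\times\DD_\rho$.

\begin{proof}[Proof of Theorem~\ref{UY}]
By Step~1 above we may assume $n\ge2$. Let $\Sigma$ be the closed set of points near which $\Pi$ is not regular. For $x\in\Sigma$, Lemma~\ref{eps} and $(*)$ give $\rho^{2-2n}\int_{x+\DD_\rho^n}|d\Pi|^2>\e_n$ for all small $\rho$. For any integrable function in place of $|d\Pi|^2$, the points with this property form a set of $(2n-2)$-dimensional Hausdorff measure zero \cite[\S2.4.3]{EG92}. Thus $\Sigma$ disconnects no domain, and its image under a smooth map to a manifold of real dimension $2n-2$ is a null set.

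Center the coordinates at any given point. Using the map $\C^n\setminus\{0\}\to\mathbb P^{n-1}$, we find a line through $0$ that misses $\Sigma\setminus\{0\}$, and we take it as the $\zeta$-axis. Then $\Sigma$ misses the first set in \eqref{Hartogs}, for some small $\rho$ and $U\ni0$. The projection of $\Sigma\cap(\overline U\times\overline{\DD}_\rho)$ to $\C^{n-1}$ is compact and null. So $\Sigma$ misses the second set as well, for a suitable $V$.

On the connected set $(U\times\DD_\rho)\setminus\Sigma$, the subbundle $\im\Pi$ is the graph of a meromorphic matrix $F$ over one of its fibers. By Levi's theorem, $F$ is meromorphic on $U\times\DD_\rho$. Near $0$, write $F=N/g$, where the matrix $N$ and the function $g\not\equiv0$ are holomorphic. Then $\cE$ is the kernel of $(s',s'')\mapsto gs''-Ns'$. It is therefore coherent, with generic fiber $\im\Pi$.
\end{proof}

\subsection{Bounded Weak Solutions}\label{sec:smooth}

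\begin{proposition}\label{smooth}
Let $G$ be a positive Hermitian matrix function on a coordinate ball of $X$, with $G,G^{-1}\in W^{1,2}\cap L^\infty$. If $\Lambda\dbar(G^{-1}\p G)=0$ weakly, then $G$ is smooth.
\end{proposition}

\begin{proof}
Since $G^{-1}\p G\in L^2$, the equation may be tested against compactly supported $W^{1,2}$ functions. Writing $\Delta=\sum g^{j\bar k}\p_j\p_{\bar k}$, the product rule therefore gives
\begin{equation}\label{sub}
\Delta G=\sum g^{j\bar k}(\p_{\bar k}G)\,G^{-1}(\p_jG)\ge0,\qquad
\Delta G^{-1}=\sum g^{j\bar k}(\p_jG^{-1})\,G\,(\p_{\bar k}G^{-1})\ge0.
\end{equation}
Fix a point $x$, and let $B_\rho$ be the coordinate ball of radius $\rho$ about it.

\smallskip
\emph{Continuity.} Let $u$ be a bounded $W^{1,2}$ function with $\Delta u\ge0$, and let $M(\rho)$ be its essential supremum on $B_\rho$. By the weak Harnack inequality \cite[Theorem~8.18]{GT01}, the mean of $M(4\rho)-u$ on $B_{2\rho}$ is at most $C(M(4\rho)-M(\rho))$, which tends to $0$. So $x$ is a Lebesgue point of $u$, with value $M(0+)$.

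Taking $u=a^*Ga$ for constant vectors $a$, we see that $x$ is a Lebesgue point of $G$. After a constant change of frame, its value there is $G(x)=1$. Now take $u=\tr(G+G^{-1}-2)$, which is comparable to $|G-1|^2$. Its Lebesgue value at $x$ is $0$, so
\[
\delta(\rho):=\operatorname*{ess\,sup}_{B_\rho}|G-1|\longrightarrow0\qquad(\rho\to0).
\]
As $x$ was arbitrary, $G$ is continuous.

\smallskip
\emph{Lipschitz bound.} Let $H_\rho$ be the $\Delta$-harmonic matrix on $B_\rho$ with boundary values $G$. On $B_\rho$ we have $0\le G+G^{-1}-2\le C\delta(\rho)^2$. By \eqref{sub}, the maximum principle applies to $G-H_\rho$ and to $H_\rho+G^{-1}-2$, and gives
\begin{equation}\label{sandwich}
0\le H_\rho-G\le H_\rho+G^{-1}-2\le C\delta(\rho)^2.
\end{equation}
The gradient estimate for harmonic functions gives $|dH_\rho|\le C\delta(\rho)/\rho$ on $B_{\rho/2}$. Hence
\[
\delta(\tau\rho)\le C\bigl(\tau+\delta(\rho)\bigr)\delta(\rho)\qquad\text{for }\tau\le\tfrac12.
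\]
Fix $\tau$ with $2C\tau\le\tau^{3/4}$, and then $\rho_0$ with $\delta(\rho_0)\le\tau$. Iteration yields $\delta(\rho)\le C\rho^{3/4}$.

Now \eqref{sandwich} gives $|H_\rho-H_{\rho/2}|\le C\rho^{3/2}$ on $B_{\rho/2}$, so $|dH_\rho-dH_{\rho/2}|\le C\rho^{1/2}$ on $B_{\rho/4}$. Summing over the radii $\rho=2^{-j}\rho_0$, we get $|dH_\rho|\le C$ on $B_{\rho/2}$ for each of them. By \eqref{sandwich} again, $\delta(\rho/2)\le C\rho$. The constants are locally uniform in $x$, so $G$ is locally Lipschitz.

By \eqref{sub}, $\Delta G$ is then locally bounded. Thus $G\in C^{1,\alpha}$, and Schauder theory applied repeatedly to \eqref{sub} shows that $G$ is smooth.
\end{proof}

\section{Proofs of Theorems B, C and \ref{DUY}}\label{sec:final}

\subsection{Proof of Theorem~B}
If the inequality fails, there are $P_k$ with
\begin{equation}\label{fail}
\cD(P_k)+k\,\cW(P_k)<v_k/k,\qquad v_k:=\cV(P_k)\in(0,r/2].
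\end{equation}
Choose $Q_k\in\{P_k,1-P_k\}$ with $\int_X\tr Q_k=v_k$. Since $\tr K=0$, we have $|\int_X\tr(KP_k)|\le Cv_k$. As $P_k^{-1}\ge1$, it follows that
\[
\norm{\dbar Q_k}_{L^2}^2+k\,\cW(P_k)\le Cv_k.
\]
Also $\norm{Q_k}_{L^2}^2=v_k-\cW(P_k)$. So the sections $Q_k/\sqrt{v_k}$ are bounded in $W^{1,2}$, their $L^2$-norms tend to $1$, and their $L^1$-norms are at most $\sqrt{v_k}$. By Rellich's theorem, $\liminf v_k>0$.

Pass to a subsequence with $P_k\to\Pi$ weakly in $W^{1,2}$ and almost everywhere. Then $0\le\Pi\le1$, $\cW(\Pi)=0$ and $\cV(\Pi)>0$. Thus $\Pi$ is an orthogonal projection other than $0$ and $1$.

For every $N$, the geometric series gives $P_k^{-1}\ge\sum_{j=0}^N(1-P_k)^{2j}$. For $j\ge1$, \eqref{product} gives $(1-P_k)^j\dbar P_k\rightharpoonup(1-\Pi)\dbar\Pi$. By \eqref{fail}, therefore,
\[
\norm{\dbar\Pi}_{L^2}^2+N\norm{(1-\Pi)\dbar\Pi}_{L^2}^2
\le\liminf_k\norm{P_k^{-1/2}\dbar P_k}_{L^2}^2\le\int_X\tr(K\Pi).
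\]
As $N$ is arbitrary, $\Pi$ is weakly holomorphic. By Theorem~\ref{UY} it projects onto a saturated subsheaf $\cE$ with $0<\rk\cE<r$. The last inequality and \eqref{CW} give $\mu_\cE\ge\mu_E$, contradicting stability. \qed

\subsection{Proof of Theorem~C}\label{sec:C}
Let $\cB=\bigcup_R\cB_R$. For $w,u\in\cB$, and with $A$ as in \eqref{curv}, we have
\begin{equation}\label{EL}
\frac{d}{ds}\Big|_{s=0}\cM(w+su)=\int_X\bigl(\ii\Lambda\tr(A\wedge\dbar\xi)+\tr(K\xi)\bigr),
\qquad\xi:=\Phi(\ad w)u.
\end{equation}
For smooth $w$ and $u$, this is \eqref{var} integrated by parts. In general, both sides are integrals of polynomials of degree at most two in $(Dw,Du)$, with coefficients smooth in $(x,w,u)$; for the left side, differentiate \eqref{M} under the integral sign. Mollification approximates elements of $\cB$ by elements of $\cH$, in $W^{1,2}$ and boundedly almost everywhere, so \eqref{EL} follows. For the same reason, \eqref{weak} holds on $\cB$.

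\smallskip
\emph{A minimizer exists.} On $\cB_R$ we have $f_w\ge c_R|\dbar w|^2$ with $c_R>0$. So a minimizing sequence has a subsequence converging to some $w\in\cB_R$, weakly in $W^{1,2}$ and almost everywhere. By \eqref{product}, applied to $\Psi(\ad w_k)^{1/2}\dbar w_k$, the limit is a minimizer. Since $\cM(w)\le\cM(0)=0$, \eqref{weak} gives $\norm{w}_{L^1}\le C$. Here and in the next step, $C$ is independent of $R$.

\smallskip
\emph{The constraint is not attained.} Let $\varphi\ge0$ be smooth. Then $(1-s\varphi)w\in\cB_R$ for small $s\ge0$, so \eqref{EL} is nonnegative for $u=\xi=-\varphi w$. In an eigenbasis of $w$ one sees that
\[
\tr(Aw)=\tfrac12\p|w|^2,\qquad
\ii\Lambda\tr(A\wedge\dbar w)=\sum_{i,j}\Phi(\lambda_i-\lambda_j)|\eta_{ji}|^2\ge0.
\]
It follows that $\frac12\int_X|w|^2\Delta\varphi\ge\int_X\varphi\tr(Kw)$. Thus $\Delta|w|^2\ge-CR$ as distributions, and Green's formula gives
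\[
|w|^2\le\int_X|w|^2+CR\le R\norm{w}_{L^1}+CR\le CR\qquad\text{a.e.}
\]
For large $R$, we conclude that $\norm{w}_{L^\infty}<R$.

\smallskip
\emph{The equation.} Now \eqref{EL} vanishes for every $u\in\cB$. Put $h=e^wh_0$. As $u$ runs over $\cB$, $\xi$ runs over all trace-free $h$-self-adjoint endomorphisms of class $W^{1,2}\cap L^\infty$. The right side of \eqref{EL} is complex linear in $\xi$, and it vanishes for scalar $\xi$ because $\tr A=0$ and $\tr K=0$. Hence it vanishes for every smooth $\xi$. By \eqref{curv}, this says that $K_h=0$ weakly.

Locally, choose a smooth real $\phi$ with $\Delta\phi=2\pi\mu_E$. The matrix $G$ of $e^\phi h$ in a holomorphic frame satisfies the hypotheses of Proposition~\ref{smooth}. So $h$ is a smooth Hermite--Einstein metric.

\smallskip
\emph{Uniqueness.} Let $e^uh$ be another one. Taking traces gives $\Delta\tr u=0$, so after scaling we may assume $\tr u=0$. The function $s\mapsto\cM(e^{su}h)$ is critical at $0$ and at $1$. By \eqref{var}, $\dbar u=0$, and the function is constant on $\R$. Write $e^{su}h=e^{w_s}h_0$ with $w_s\in\cH$. By \eqref{weak}, $\norm{w_s}_{L^1}$ is bounded. But the largest eigenvalues satisfy $\lambda_{\max}(w_s)\ge s\lambda_{\max}(u)-C$ for $s\ge0$. Since $u$ is trace-free, this forces $u=0$. \qed

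\subsection{Proof of Theorem~\ref{DUY}}
Assume (1). Applying Theorem~B to $P_t$ and integrating with Theorem~A, we get $\cM(w)\ge C^{-1}\norm{w}_{L^1}-Cr$ on $\cH^{1,1}$. Lemma~\ref{upgrade} turns this into \eqref{strong}. In turn, \eqref{strong} implies \eqref{weak}, which implies (3) by Theorem~C.

Assume (3), and take $h_0$ to be Hermite--Einstein, so that $K=0$. Suppose that $\cE$ is saturated, with $0<\rk\cE<r$ and $\mu_\cE\ge\mu_E$. By \eqref{CW}, its projection satisfies $\dbar\Pi=0$. Hence $\Pi$ is smooth and, being self-adjoint, parallel. By \eqref{curv}, $e^\Pi h_0$ is Hermite--Einstein. It is not a multiple of $h_0$, a contradiction. \qed

\begin{remark}
The three statements on geodesic rays in \cite{JMS22} were not needed above, but they follow quickly. Let $E=\cE_1\supsetneq\dots\supsetneq\cE_{m+1}=0$ be saturated, with projections $\Pi_k$ and quotients $\cF_k=\cE_k/\cE_{k+1}$. Given $\lambda_1>\dots>\lambda_m$, let $w\in\cB$ be the trace-free part of $\sum_k\lambda_k(\Pi_k-\Pi_{k+1})$, and let $\eta_{ij}$ now denote the blocks of $\dbar w$. Since $\dbar\Pi_k=\Pi_k(\dbar\Pi_k)(1-\Pi_k)$, we have $\eta_{ij}=0$ unless $i>j$, and \eqref{chain} gives
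\[
\sum_{k=2}^m(\lambda_{k-1}-\lambda_k)|\dbar\Pi_k|^2=\sum_{i>j}\frac{|\eta_{ij}|^2}{\lambda_j-\lambda_i}.
\]
Inserting this in \eqref{M}, using \eqref{CW} and summing by parts, we obtain
\[
\cM(tw)=2\pi t\sum_k\lambda_k\rk(\cF_k)(\mu_{\cF_k}-\mu_E)
-\sum_{i>j}\frac{1-e^{-t(\lambda_j-\lambda_i)}}{(\lambda_j-\lambda_i)^2}\norm{\eta_{ij}}_{L^2}^2.
\]
For $\lambda_k=m-k+1$ this gives the slope formula of \cite[Theorem~A]{JMS22}. That statement places $w$ in $\cH^{1,\infty}$, whereas we claim only $w\in\cH^{1,2}\cap L^\infty$. Indeed, the $\Pi_k$ are polynomials in $w$, so by $(*)$ this $w$ is continuous only when all the $\cE_k$ are subbundles.

If $\cM$ is not proper, Theorem~\ref{DUY} gives $\cE_2$ with $\mu_{\cE_2}\ge\mu_E$, and the formula with $m=2$ gives a ray along which $\cM\le0$. Conversely, a nonconstant ray along which $\cM$ is bounded above violates \eqref{strong}, so such an $\cE_2$ exists. These are Theorems~B and~C of \cite{JMS22}.
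\end{remark}

\end{document}
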